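\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theo}{Theorem}

\begin{document}

\begin{center}
{\LARGE\bfseries Dilations of Fourier multipliers without self-adjointness,\\[4pt] and a characterization of amenability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\Large Abstract:} Duquet proved that self-adjoint unital completely positive Fourier multipliers on a unimodular group are absolutely dilatable. We replace self-adjointness by a cocycle condition, which is also necessary when the group is discrete or amenable. We show that all unital completely positive Fourier multipliers of a locally compact group are absolutely dilatable if and only if the group is abelian. Our main result is that absolute dilatability passes from Herz--Schur multipliers to Fourier multipliers on a discrete group if and only if the group is amenable. This answers a question of Le Merdy and Zadeh.

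\medskip
\noindent\textit{Key words}: dilation; Fourier multipliers; Schur multipliers; amenability.

\tableofcontents

\section{Introduction}

Positive contractions of classical $L^p$-spaces, $1<p<\infty$, have isometric dilations \cite{AS}. In the non-commutative setting this fails, even for completely positive maps \cite{JLM}, so one has to ask which operators can be dilated. The following notion, which goes back to K\"ummerer \cite{Ku}, yields an isometric dilation on all the spaces $L^p$, $1\leq p<\infty$, at once.

\begin{definition}\label{def AD}
Let $\mathcal N$ be a von Neumann algebra with a normal semi-finite faithful trace. A map $T:\mathcal N\to\mathcal N$ is absolutely dilatable if there are a von Neumann algebra $\M$ with such a trace $\psi$, a normal unital trace preserving $*$-homomorphism $J:\mathcal N\to\M$ and a trace preserving $*$-automorphism $U$ of $\M$ such that
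\[
T^k=\E U^kJ,\qquad k\geq 0,
\]
where $\E:\M\to\mathcal N$ is the conditional expectation associated with $J$.
\end{definition}

Let $G$ be a locally compact group with unit $e$ and left regular representation $\lambda$. Let $P_1(G)$ be the set of continuous positive definite functions $u$ with $u(e)=1$. The unital completely positive Fourier multipliers of $VN(G)$ are the maps $T_u:\lambda(s)\mapsto u(s)\lambda(s)$ with $u\in P_1(G)$ \cite{DCH}, and $T_u$ is self-adjoint exactly when $u$ is real. We equip $VN(G)$ with its Plancherel weight, which is a trace when $G$ is unimodular. For other groups we use the definition of \cite{DL2}: traces are replaced by weights, and $J$ must intertwine the modular groups. When $G$ is discrete, $M_u$ denotes the Herz--Schur multiplier on $B(\ell^2_G)$ with symbol $u(st^{-1})$.

Suppose first that $u$ is real. Then $T_u$ is absolutely dilatable. This is due to Ricard \cite{R} and Arhancet \cite{A1} for discrete groups, to Duquet \cite[Theorem B]{D} for unimodular groups, and to Duquet and Le Merdy \cite{DL2} in general. For Schur multipliers, the hypothesis of self-adjointness made in \cite[Theorem A]{D} was replaced in \cite{DL1} by a necessary and sufficient condition, which extends one of Haagerup and Musat \cite{HM}.

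The closest work on complex symbols is that of Le Merdy and Zadeh \cite{LMZ}. They treat abelian groups and give a non-dilatable Fourier multiplier on the symmetric group $S_3$. For discrete $G$ they prove that $M_u$ is absolutely dilatable whenever $T_u$ is, and that the converse holds if $G$ is amenable. They also obtain this converse for compact groups, and they ask whether it holds for all discrete groups.

Below, a \emph{finite tracial algebra} is a von Neumann algebra with a normal faithful tracial state. We need two ways of representing a symbol.

\begin{definition}
Let $u\in P_1(G)$.
\begin{enumerate}
\item A unitary model of $u$ is a family $(d(x))_{x\in G}$ of unitaries in a finite tracial algebra $(N,\tau)$ such that $u(x^{-1}y)=\tau(d(x)^*d(y))$ for all $x,y\in G$.
\item A cocycle model of $u$ consists of a point-$w^*$-continuous trace preserving action $\alpha$ of $G$ on a finite tracial algebra $(N,\tau)$, and of unitaries $c(s)\in N$ such that $c(st)=c(s)\alpha_s(c(t))$ and $u(s)=\tau(c(s))$ for all $s,t\in G$.
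\end{enumerate}
\end{definition}

Every real symbol has a cocycle model (Remark \ref{rem examples}), so our first result contains \cite[Theorem B]{D}.

\begin{theo}[\textbf{A}]
Let $G$ be a unimodular locally compact group and let $u\in P_1(G)$. Consider the following properties.
\begin{enumerate}
\item[(i)] $u$ has a cocycle model.
\item[(ii)] $T_u$ is absolutely dilatable.
\item[(iii)] $u$ has a unitary model.
\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $G$ is discrete, (i) and (ii) are equivalent. If $G$ is amenable, all three are equivalent.
\end{theo}

The second result identifies the groups on which self-adjointness can simply be dropped.

\begin{theo}[\textbf{B}]
Let $G$ be a locally compact group. Then $T_u$ is absolutely dilatable for every $u\in P_1(G)$ if and only if $G$ is abelian. More precisely, every irreducible unitary representation $\pi$ of dimension greater than one has a unit vector $\xi$ such that $T_u$ is not absolutely dilatable for $u=\langle\pi(\cdot)\xi,\xi\rangle$.
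\end{theo}

Our main result says that the converse asked for in \cite{LMZ} fails on every non-amenable discrete group, whether or not it has free subgroups.

\begin{theo}[\textbf{C}]
A discrete group $G$ is amenable if and only if, for every $u\in P_1(G)$, the absolute dilatability of $M_u$ implies that of $T_u$.

More precisely, if $G$ is not amenable, there is a bounded function $\Psi:G\to\C$ with the following properties. For every $\varepsilon>0$, the function $u_\varepsilon=\exp(\varepsilon\Psi)$ belongs to $P_1(G)$ and $M_{u_\varepsilon}$ is absolutely dilatable. For every sufficiently small $\varepsilon>0$, $T_{u_\varepsilon}$ is not absolutely dilatable.
\end{theo}

There is a parallel transference problem for completely bounded norms on $L^p$, which Neuwirth and Ricard \cite{NR} solved for amenable discrete groups. Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite{GPPW} recently showed that this transference fails on groups containing a non-abelian free group; see also \cite{A2}. Their examples are radial multipliers on trees. Our maps are complete contractions on every $L^p$, and our method is different. Theorem (\textbf{C}) does not decide whether $L^p$-transference characterizes amenability.

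Section 2 contains a lemma on sequences of unitaries which drives both negative results. Sections 3, 4 and 5 prove Theorems (\textbf{A}), (\textbf{B}) and (\textbf{C}).

\section{Preliminaries, unitary kernels and Fermions}

A \emph{character} of a group is a positive definite, conjugation invariant function equal to $1$ at the unit. By the GNS construction, the characters are the functions $\tau\circ\pi$, where $\pi$ is a unitary representation generating a finite tracial algebra $(N,\tau)$.

A function on $I\times I$, where $I$ is a set, is a \emph{unitary kernel} if it has the form $(x,y)\mapsto\tau(d(x)^*d(y))$ for some unitaries $d(x)$ in a finite tracial algebra.

\begin{lemma}\label{lem kernels}
Unitary kernels on $I$ are stable under products, convex combinations and pointwise limits.
\end{lemma}

\begin{proof}
They are the kernels $\theta(x^{-1}y)$, where $\theta$ is a character of the free group over $I$. The set of characters is convex, stable under products, and compact for pointwise convergence.
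\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{DL1}}]\label{th DL}
A Schur multiplier on $B(\ell^2_I)$ is absolutely dilatable if and only if its symbol is a unitary kernel.
\end{theorem}

In particular, for discrete $G$, the map $M_u$ is absolutely dilatable if and only if $u$ has a unitary model.

Let $H$ be a real Hilbert space. The Fermion algebra $(\Gamma_{-1}(H),\tau)$ is a finite tracial algebra generated by self-adjoint elements $\omega(\xi)$, linear in $\xi\in H$, such that
\[
\omega(\xi)^2=\|\xi\|^2,\qquad \tau(\omega(\xi))=0,\qquad \tau(\omega(\xi)\omega(\xi'))=\langle\xi,\xi'\rangle .
\]
Each orthogonal map $\theta$ of $H$ induces a trace preserving automorphism $\omega(\xi)\mapsto\omega(\theta\xi)$ \cite{BKS}.

For $f\in C^\infty(\T)$ and a bounded sequence $(x_n)_{n\in\Z}$ in a Banach space, put
\[
(f\star x)_n=\sum_{k\in\Z}\widehat f(k)\,x_{n+k}.
\]
Thus $f\star$ multiplies the sequence $(\zeta^n)$ by $f(\zeta)$. Let $z\in\T$ with $z^2\neq1$. Choose a closed arc $I$ centred at $1$, so small that $zI^2$ does not meet $I^2\cup\bar zI^2$, where $I^2=I\cdot I$. Choose $f_0\in C^\infty(\T)$ supported in $I$ and equal to $1$ near $1$, and set
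\begin{equation}\label{filters}
f_1(\zeta)=f_0(\bar z\zeta),\qquad f_2=1-f_0-f_1 .
\end{equation}
The next lemma says that if a sequence of unitaries has its frequencies near $1$ and $z$, then its component near $z$ is a partial isometry.

\begin{lemma}\label{lem two}
There is a constant $C$, depending only on $z$ and $f_0$, with the following property. Let $N$ be a von Neumann algebra with a normal faithful finite trace, not necessarily normalized, and let $(d_n)_{n\in\Z}$ be unitaries of $N$. Put $v=(f_1\star d)_0$ and $p=1_{[1/2,\infty)}(vv^*)$. Then
\[
\|v-pd_0\|_2\leq C\sup_n\|(f_2\star d)_n\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the supremum, and put $w_n=(f_0\star d)_n$ and $v_n=(f_1\star d)_n$. These elements are bounded in operator norm and $\|d_n-v_n-w_n\|_2\leq\delta$. Hence $y_n=(v_n+w_n)(v_n+w_n)^*-1$ satisfies $\|y_n\|_2=O(\delta)$.

Take $f\in C^\infty(\T)$ equal to $1$ on $zI^2$ and to $0$ on $I^2\cup\bar zI^2$. For $i,j\in\{0,1\}$, the operator $f\star$ sends the sequence $(f_i\star d)_n(f_j\star d)_n^*$ to
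\[
\sum_{k,l}\widehat F(k,l)\,d_{n+k}d_{n+l}^*,\qquad\text{where }\ F(\zeta,\zeta')=f(\zeta\zeta')\,f_i(\zeta)\,\overline{f_j(\bar\zeta')} .
\]
The factor $f(\zeta\zeta')$ can be replaced by $1$ if $(i,j)=(1,0)$, and by $0$ in the other three cases. Since $f(1)=0$, we get $(f\star y)_0=vw_0^*$. So $\|vw_0^*\|_2=O(\delta)$.

Put $h=vv^*$. Then $\|vd_0^*-h\|_2=O(\delta)$, that is, $\|v-hd_0\|_2=O(\delta)$. Hence $\|h-h^2\|_2=\|vv^*-(hd_0)(hd_0)^*\|_2=O(\delta)$. Finally $|t-1_{[1/2,\infty)}(t)|\leq2|t-t^2|$ for $t\geq0$, so $\|h-p\|_2=O(\delta)$.
\end{proof}

\section{Dilations and cocycles}

This section proves Theorem (\textbf{A}). The first step combines the crossed product construction of \cite{A1,D} with a tensor shift in the manner of \cite{Ku}.

\begin{prop}\label{prop suff}
If $G$ is unimodular and $u$ has a cocycle model, then $T_u$ is absolutely dilatable.
\end{prop}

\begin{proof}
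Let $(N,\tau,\alpha,c)$ be the model. We have $\|c(s)-c(t)\|_2^2=2-2\re u(s^{-1}t)$, so $c$ is strongly continuous and $\alpha'_s=\mathrm{Ad}\,c(s)\circ\alpha_s$ is a continuous action. Let $(N^\infty,\tau)$ be the tensor product of copies of $(N,\tau)$ indexed by $\Z$. Let $\beta$ be the action on $N^\infty$ given by $\alpha'$ at the positions $n<0$ and by $\alpha$ at the positions $n\geq0$.

Put $\M=N^\infty\rtimes_\beta G$ and let $J:VN(G)\to\M$ be the canonical embedding. We use the following standard facts (\cite[Chapter X]{T}, \cite[Section 5.2]{D}). The dual weight $\psi$ is a trace, $J$ preserves the traces, and
\[
\E\bigl(xJ(\lambda(s))\bigr)=\tau(x)\lambda(s),\qquad x\in N^\infty,\ s\in G.
\]
The elements $x_F=\int F(s)J(\lambda(s))\,ds$, with $F:G\to N^\infty$ compactly supported and $\sigma$-strongly* continuous, form a $w^*$-dense $*$-subalgebra, and $\psi(x_F^*x_F)=\int\|F(s)\|_2^2\,ds$.

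Let $c_n(s)$ be $c(s)$ placed at position $n$, and let $\mathcal S$ be the right shift of $N^\infty$. Then $c_0$ is a $\beta$-cocycle and $\mathcal S\beta_s\mathcal S^{-1}=\mathrm{Ad}\,c_0(s)\circ\beta_s$. Cocycle conjugacy induces an isomorphism of crossed products \cite[Theorem X.1.7]{T}. So there is an automorphism $U$ of $\M$ with
\[
U|_{N^\infty}=\mathcal S,\qquad U\bigl(J(\lambda(s))\bigr)=c_0(s)J(\lambda(s)).
\]
It maps $x_F$ to $x_{F'}$, where $F'(s)=\mathcal S(F(s))c_0(s)$. The traces $\psi\circ U$ and $\psi$ therefore agree on all $x_F^*x_F$, and they are equal by the Pedersen--Takesaki theorem \cite[\S6.2]{St}. By induction $U^kJ(\lambda(s))=c_{k-1}(s)\cdots c_0(s)J(\lambda(s))$, whence $\E U^kJ(\lambda(s))=u(s)^k\lambda(s)$.
\end{proof}

\begin{remark}\label{rem examples}\normalfont
If $u$ is real, write $u(s)=\langle\pi(s)\xi,\xi\rangle$ with $\pi$ an orthogonal representation on $H$. Then $c(s)=\omega(\xi)\omega(\pi(s)\xi)$ is a cocycle model in $\Gamma_{-1}(H)$. If $G$ is abelian and $u$ is arbitrary, Bochner's theorem gives $u(s)=\int_{\widehat G}\gamma(s)\,d\mu(\gamma)$. Then $c(s):\gamma\mapsto\gamma(s)$ is a cocycle model in $L^\infty(\widehat G,\mu)$, for the trivial action.
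\end{remark}

\begin{prop}\label{prop nec}
Let $G$ be any locally compact group. If $T_u$ is absolutely dilatable, then $u$ has a unitary model.
\end{prop}

\begin{proof}
Let $(\M,\psi,J,U)$ be a dilation. Put $J_0=J$, $J_1=UJ$, $\pi_i=J_i\circ\lambda$ and
\begin{equation}\label{d}
d(s)=\pi_1(s)\pi_0(s)^*.
\end{equation}
Write $\|x\|_\psi=\psi(x^*x)^{1/2}$. Right multiplication by $\pi_i(s)$ is bounded for this norm, and $d(s)$ belongs to the centralizer of $\psi$. This is clear for a trace. For a weight it follows from $\sigma^\psi_r(\pi_i(s))=\Delta_G(s)^{ir}\pi_i(s)$.

Let $f\in C_c(G)$ with $\|f\|_2=1$. Put $b_f=J_0(\lambda(f))$ and consider the state $\phi_f(x)=\psi(b_f^*xb_f)$. From $\E J_1=T_u$ we obtain
\[
\phi_f(d(s)^*d(t))=u(s^{-1}t),\qquad
\|(J_1-J_0)(\lambda(f))\|_\psi^2=2\int_G(1-\re u)|f|^2 .
\]
If $\lambda(f')=\lambda(s)^*\lambda(f)\lambda(s)$, then
\[
d(s)b_f-b_fd(s)=\pi_1(s)\,(J_0-J_1)(\lambda(f'))\,\pi_0(s)^*+(J_1-J_0)(\lambda(f))\,d(s).
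\]
Hence $\|d(s)b_f-b_fd(s)\|_\psi\to0$ as the support of $f$ shrinks to $e$. The same then holds for every element of the group $\Gamma$ generated by the $d(s)$. For $x,y\in\Gamma$ it follows that
\[
\phi_f(xy)=\psi(b_f^*xb_fy)+o(1)=\psi(yb_f^*xb_f)+o(1)=\phi_f(yx)+o(1).
\]
So any pointwise cluster point of $\phi_f|_\Gamma$ is a character of $\Gamma$. Its GNS representation gives a unitary model of $u$.
\end{proof}

Suppose that $G$ is discrete and that $T_u$ is absolutely dilatable. Then $\psi$ is a tracial state, and (\ref{d}) satisfies
\begin{equation}\label{stat}
d(gs)=\pi_1(g)\,d(s)\,\pi_0(g)^*,\qquad \psi(d(s))=u(s).
\end{equation}
Thus $d$ is a cocycle model for the action $\mathrm{Ad}\,\pi_0$, as well as a unitary model.

It remains to prove (iii)$\Rightarrow$(i) when $G$ is amenable. Let $d$ be a unitary model; it is continuous for $\|\cdot\|_2$. It defines a character $\theta$ of the free group with basis $(X_s)_{s\in G}$, on which $G$ acts by $g\cdot X_s=X_{gs}$. For each word $w$, the function $g\mapsto\theta(g\cdot w)$ is bounded and continuous. Applying a right invariant mean on $C_b(G)$, we obtain a $G$-invariant character which still takes the value $u(s^{-1}t)$ at $X_s^{-1}X_t$.

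The GNS construction now gives a unitary model $d'$ and a trace preserving action with $\alpha_g(d'(s))=d'(gs)$. This action is continuous, because $d'$ is $\|\cdot\|_2$-continuous and generates the algebra. Then $c(s)=d'(e)^*d'(s)$ is a cocycle model, and Theorem (\textbf{A}) is proved.

\section{Non-abelian groups}

We now prove Theorem (\textbf{B}). The abelian case follows from Proposition \ref{prop suff} and Remark \ref{rem examples}. By the Gelfand--Raikov theorem, a non-abelian group has an irreducible representation $\pi$ on a space $H$ of dimension greater than one. By Proposition \ref{prop nec}, it suffices to find a unit vector $\xi$ for which $u_\xi=\langle\pi(\cdot)\xi,\xi\rangle$ has no unitary model. Note that a unitary model $d$ of $u_\xi$ defines a linear isometry
\[
W:H\longrightarrow L^2(N),\qquad W(\pi(s)\xi)=d(s).
\]

\begin{lemma}
If $\pi(a)^2$ is not scalar for some $a\in G$, then some $u_\xi$ has no unitary model.
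\end{lemma}

\begin{proof}
The spectrum of $\pi(a)$ contains points $z_0,z_1$ with $z_0^2\neq z_1^2$. Take $z=\bar z_0z_1$ in (\ref{filters}). There are orthogonal unit vectors $\xi_0,\xi_1$ such that the spectral measure of $\bar z_0\pi(a)$ at $\xi_i$ is carried by $\{f_i=1\}$. By irreducibility, $\langle\pi(g)\xi_0,\xi_1\rangle\neq0$ for some $g\in G$.

Let $\xi=(1-\delta^2)^{1/2}\xi_0+\delta\xi_1$ with $0<\delta<1$, and suppose that $u_\xi$ has a unitary model $d$. The sequence $d_n=\bar z_0^{\,n}d(a^n)$ satisfies $f_2\star d=0$ and $(f_1\star d)_0=\delta W\xi_1$. By Lemma \ref{lem two}, $v=\delta W\xi_1$ is a partial isometry. Hence
\[
\delta\,|\langle\pi(g)\xi,\xi_1\rangle|=|\tau(v^*d(g))|\leq\|v\|_1=\|v\|_2^2=\delta^2 .
\]
This is false for small $\delta$.
\end{proof}

The remaining case uses the linear independence argument of \cite{HM}.

\begin{lemma}
If $\pi(s)^2$ is scalar for all $s\in G$, then some $u_\xi$ has no unitary model.
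\end{lemma}

\begin{proof}
Choose $a,b$ such that $\pi(a)$ and $\pi(b)$ do not commute. They are multiples of self-adjoint unitaries $X$ and $Z$. As $(XZ)^2$ is scalar, $XZX=\zeta Z$ for some $\zeta\neq1$, and squaring gives $\zeta=-1$. So $X$ and $Z$ act as Pauli matrices on some two-dimensional subspace $H_0$.

Take a unit vector $\xi\in H_0$ at which $X$, $Z$ and $XZ$ have non-zero expectations. The rank one projections onto $\xi,X\xi,Z\xi,XZ\xi$ then span $B(H_0)$. Suppose that $u_\xi$ has a unitary model. The sesquilinear map
\[
(\eta,\eta')\longmapsto W(\eta')^*W(\eta)-\langle\eta,\eta'\rangle1
\]
on $H_0$ defines a linear map on $B(H_0)$. It vanishes on those four projections, hence everywhere. So $W$ sends an orthonormal basis of $H_0$ to two isometries of $N$ with orthogonal ranges. This is impossible in a finite algebra.
\end{proof}

This completes the proof of Theorem (\textbf{B}).

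\section{Non-amenable groups}

We turn to Theorem (\textbf{C}). The amenable case is \cite[Theorem 3.1]{LMZ}, and it also follows from Theorems (\textbf{A}) and \ref{th DL}. From now on $G$ is discrete and non-amenable.

Call a unitary model $d$ \emph{stationary} if for each $g\in G$ there are unitaries $U_g,U'_g$ of $N$ such that $d(gx)=U_gd(x)U'_g$ for all $x\in G$. By (\ref{stat}) and Theorem \ref{th DL}, it suffices to prove the following.

\begin{prop}\label{prop main}
There is a bounded function $\Psi$ on $G$ such that $u_\varepsilon=\exp(\varepsilon\Psi)$ has a unitary model for all $\varepsilon>0$, and has no stationary unitary model for small $\varepsilon>0$.
\end{prop}

If a symbol comes from a quotient of $G$, each of its unitary models is constant on the cosets of the kernel, and a stationary model descends to a stationary model. We may therefore divide $G$ by its largest amenable normal subgroup. The elements with finite conjugacy class form an amenable normal subgroup. So \emph{we may assume that all non-trivial conjugacy classes of $G$ are infinite.}

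Here is the plan. The symbol is the covariance of a Poisson superposition of finitely supported perturbations $D_g$, $g\in G$, of the constant function $1$. Each $D_g$ oscillates along a cyclic subgroup. By Lemma \ref{lem two}, every model then contains projections $p(g)$, which record where the perturbations sit. A second part of $D_g$ forces these projections to be nearly orthogonal. A third part makes a certain sum of covariances negative, and this uses non-amenability. In a stationary model all the terms of that sum can be moved under the single projection $p(e)$, where they form a sum of squares. This last step is a form of the mass transport principle \cite{BLPS}.

\subsection{Generic elements}

The following lemma is a variant of the switching elements of \cite{FHTV}.

\begin{lemma}\label{lem generic}
Let $X\subset G$ be finite and symmetric. There is $r\in G$ such that for all $x,y,y'\in X$,
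\begin{align*}
&\mathrm{(G1)}\quad r\neq y, &&\mathrm{(G2)}\quad r^{-1}xr\neq y\ \text{ unless } x=y=e,\\
&\mathrm{(G3)}\quad rxr\neq y, &&\mathrm{(G4)}\quad rxr^{-1}\neq yry'.
\end{align*}
\end{lemma}

\begin{proof}
Call a set thin if it is covered by finitely many cosets of subgroups of infinite index. By Neumann's lemma \cite{Ne}, $G$ is not thin. If $(w,w')\neq(e,e)$, the set $\{g:g^{-1}wg=w'\}$ is thin, since it is empty or a coset of the centralizer of $w\neq e$.

Fix distinct elements $g_1,\dots,g_m$, where $m$ exceeds the number of equations to be avoided in (G3) and (G4). For $g$ outside a thin set, all the elements $g_i^{-1}g$ satisfy (G1) and (G2). Let $i\neq j$. If $g_i^{-1}g$ and $g_j^{-1}g$ both solve $rxr=y$, then
\[
g^{-1}(g_ig_j^{-1})g=y^{-1}g_i^{-1}g_jy\neq e .
\]
If both solve $rxr^{-1}=yry'$, we compare the two resulting expressions for $gxg^{-1}$ and get
\[
g^{-1}(g_jy^{-1}g_j^{-1}g_iyg_i^{-1})g=y'g_j^{-1}g_iy'^{-1}\neq e .
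\]
So for $g$ outside a thin set, each equation is solved by at most one of the elements $g_i^{-1}g$. One of them solves none.
\end{proof}

We fix the following data once and for all. The first is an element $a$ with $a^2\neq e$, which exists because $G$ is not abelian; put $A=\langle a\rangle$. The second is a finite set $\Sigma\ni e$ generating a non-amenable subgroup. By Kesten's theorem \cite{Ke}, we may also fix $\kappa$ with
\begin{equation}\label{kappa}
2\Bigl\|\sum_{\sigma\in\Sigma}\lambda(\sigma)\Bigr\|<\kappa<2|\Sigma|,
\qquad\text{and we put}\quad \eta=4\Bigl(\frac{2|\Sigma|}{\kappa}-1\Bigr)>0 .
\end{equation}

Let $\ell$ be a large integer and $\Lambda=\ell^{13}$. There are two cases.
\begin{itemize}
\item \emph{Case I: $a$ has infinite order.} Put $z=i$, $L=2^\ell$, $K=\{a^k:-\ell\leq k<\ell\}$ and $K^+=\{a^k:|k|\leq\Lambda\}$.
\item \emph{Case II: $a$ has order $n\geq3$.} Put $z=e^{2\pi i/n}$, $L=1$ and $K=K^+=A$.
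\end{itemize}
In both cases put $B=\{a^j:0\leq j<L\}$ and fix $f_0,f_1,f_2$ as in (\ref{filters}).

We now choose finitely many elements of $G$, one after the other. Each is given by Lemma \ref{lem generic}, where $X$ consists of the products of at most $100$ factors taken among the powers $a^k$ with $|k|\leq2^\ell$, the elements of $\Sigma$, the elements already chosen, and their inverses.
\begin{enumerate}
\item Choose $r'$, then $b$, then $r$. Put $S=r\Sigma r'$ and $Q_s=\{e,b,s,sb\}$ for $s\in S$. For $q\in Q_s$, let $\sg(q)=1$ if $q\in\{e,b\}$ and $\sg(q)=-1$ otherwise. Put
\[
O=\{y^{-1}q^{-1}q'y:\ y\in K,\ s\in S,\ q,q'\in Q_s\}.
\]
\item Choose $h_\nu$ for each $\nu=(m,s)\in\{1,\dots,\ell^5\}\times S$, and then choose $h$. Put
\[
Y=\{hh_\nu q:\ \nu=(m,s),\ q\in Q_s\},\qquad Z=YK,\qquad E=ZOZ^{-1}\setminus\{e\}.
\]
\item Choose $r_w$ for each $w\in E$. Put $\mathcal P=\{r_w,\ w^{-1}r_w:\ w\in E\}$.
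\end{enumerate}
Finally let $\Omega=B$ in Case I and $\Omega=A\cup Z$ in Case II. We have
\[
|O|=O(\ell),\qquad |Y|=4|\Sigma|\ell^5,\qquad |Z|=O(\ell^6),\qquad |E|=O(\ell^{13}).
\]

\begin{lemma}\label{lem config}\
\begin{enumerate}
\item[(1)] There is a function $\varphi:G\to\{0,1,-1\}$ with support $O$ such that, for $x,x'\in B$, for $t=hh_\nu q$ and $t'=hh_{\nu'}q'$ in $Y$, and for $y,y'\in K$,
\[
\varphi\bigl((xty)^{-1}x't'y'\bigr)=
\begin{cases}\sg(q)\sg(q')&\text{if }(x,\nu,y)=(x',\nu',y'),\\ 0&\text{otherwise.}\end{cases}
\]
\item[(2)] $E$ does not meet $\Omega^{-1}\Omega$.
\item[(3)] The sets $xtK^+$ $(x\in B,\ t\in Y)$ and $x\rho K^+$ $(x\in\Omega,\ \rho\in\mathcal P)$ are pairwise disjoint, and they do not meet $\{a^j:|j|\leq2^\ell\}$.
\item[(4)] In Case II, if $x,x'\in\Omega$ and $x^{-1}x'\in Z$, then $x=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A quotient $q^{-1}q'$ with $q,q'\in Q_s$ is one of the words $e,b,b^{-1}$ if $\sg(q)=\sg(q')$. Otherwise it is a word $(b_1^{-1}r\sigma r'b_2)^{\pm1}$ with $b_1,b_2\in\{e,b\}$ and $\sigma\in\Sigma$. We claim that for two such words $o,o'$ and $|i|,|j|\leq2\Lambda$,
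\begin{equation}\label{claim}
a^ioa^j=o'\quad\Longrightarrow\quad o\text{ and }o'\text{ are the same word, and }a^{i+j}=e .
\end{equation}
If neither word contains $r$, this follows from (G1)--(G3) for $b$. By (G1) and (G3) for $r$, the only other possibility is that both contain $r$ with the same exponent. After inversion if necessary, the equation reads
\[
a^ib_1^{-1}r\sigma r'b_2a^j=b_3^{-1}r\sigma'r'b_4 .
\]
By (G2) for $r$, we have $b_3a^ib_1^{-1}=e$ and $\sigma r'b_2a^j=\sigma'r'b_4$. By (G1) for $b$, we have $b_1=b_3$ and $b_2=b_4$. Thus $a^i=e$ and $(r'b_2)a^j(r'b_2)^{-1}=\sigma^{-1}\sigma'$. Now (G2), for $b$ if $b_2=b$ and for $r'$ if $b_2=e$, gives $a^j=e$ and $\sigma=\sigma'$. This proves (\ref{claim}).

By (\ref{claim}), the rule $\varphi(y^{-1}q^{-1}q'y)=\sg(q)\sg(q')$ defines a function on $O$, which we extend by zero. The formula in (1) holds when $x=x'$ and $\nu=\nu'$, again by (\ref{claim}). If $x\neq x'$, then $(xty)^{-1}x't'y'\notin O$ by (G2) for $h$. If $x=x'$ and $\nu\neq\nu'$, the same follows from (G1) for the later of $h_\nu,h_{\nu'}$.

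(2) An element of $E$ has the form $hyh^{-1}$, where $y\neq e$ is a word in the elements chosen before $h$. An element of $\Omega^{-1}\Omega$ is such a word, or has the form $y_1h^{\pm1}y_2$ with two such words. Apply (G2) and (G4) for $h$, after taking inverses if needed.

(3) The sets $xtK^+$ are separated from one another as in (1), and from the powers of $a$ by (G1) for $h$. Any other coincidence involves some $r_w$. By (G1) for the last one that occurs, it must have the form
\[
x\delta r_wa^k=x'\delta'r_wa^{k'},\qquad \delta,\delta'\in\{e,w^{-1}\}.
\]
Then (G2) gives $x\delta=x'\delta'$. By (2), this forces $\delta=\delta'$ and $x=x'$.

(4) By (G1) and (G3) for $h$, we must have $x\in A$ and $x'\in Z$. Then (G2) gives $x=e$.
\end{proof}

\subsection{Construction of the symbol}

Non-amenability enters through the sign in part (3) of the next lemma.

\begin{lemma}\label{lem vectors}
There are unit vectors $\xi_{x,s,q}$ $(x\in G,\ s\in S,\ q\in Q_s)$ in a real Hilbert space $H$ with the following properties.
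\begin{enumerate}
\item[(1)] Vectors with different pairs $(x,s)$ are orthogonal.
\item[(2)] The kernel
\[
C(y,y')=\sum_{x\in G}\ \sum_{s\in S}\ \sum_{\substack{q,q'\in Q_s\\ xq=y,\ xq'=y'}}\langle\xi_{x,s,q},\xi_{x,s,q'}\rangle
\]
is invariant under left translations.
\item[(3)] For every $y\in G$,
\[
\sum_{s\in S}\ \sum_{q,q'\in Q_s}\sg(q)\sg(q')\,\langle\xi_{yq^{-1},s,q},\xi_{yq^{-1},s,q'}\rangle=-\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi f(x)=\sum_{s\in S}(f(xs)+f(xs^{-1}))$. We first recall the classical construction of a function $f>0$ with $\Pi f=\kappa f$. Since $S=r\Sigma r'$, the norm of $\Pi$ on $\ell^2_G$ is less than $\kappa$, by (\ref{kappa}). The subgroup $\langle S\rangle$ contains $r'^{-1}\Sigma r'$, so it is infinite. For $y$ in this subgroup, the function $f_y=\sum_{m\geq0}\kappa^{-m}\Pi^m\delta_y$ is positive on $\langle S\rangle$ and satisfies $\Pi f_y=\kappa f_y-\kappa\delta_y$. In particular $f_y(xs^{\pm1})\leq\kappa f_y(x)$. So $f_y/f_y(e)$ has a pointwise cluster point as $y\to\infty$, which is a positive solution on $\langle S\rangle$. We copy it on each left coset.

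Define $\alpha_{x,s},\alpha'_{x,s}\in(0,1]$ by
\[
\alpha_{x,s}^2=\frac{f(xs)}{\kappa f(x)},\qquad \alpha'^{\,2}_{x,s}=\frac{f(x)}{\kappa f(xs)} .
\]
Then
\begin{equation}\label{balance}
\alpha_{x,s}\alpha'_{x,s}=\frac1\kappa,\qquad \sum_{s\in S}\bigl(\alpha_{x,s}^2+\alpha'^{\,2}_{xs^{-1},s}\bigr)=1 .
\end{equation}
Let $H$ be the orthogonal sum of copies of $\R^3$ indexed by the pairs $(x,s)$. In the copy $(x,s)$, with $\alpha=\alpha_{x,s}$ and $\alpha'=\alpha'_{x,s}$, take
\[
\xi_{x,s,e},\ \xi_{x,s,b}=\bigl(\alpha,\pm\sqrt{1-\alpha^2},0\bigr),\qquad
\xi_{x,s,s},\ \xi_{x,s,sb}=\bigl(\alpha',0,\pm\sqrt{1-\alpha'^2}\bigr).
\]
The inner product equals $1$ if $q=q'$, and $1/\kappa$ if $\sg(q)\neq\sg(q')$. The remaining pairs contribute
\[
\sum_{s\in S}\bigl(2\alpha_{y,s}^2-1+2\alpha'^{\,2}_{ys^{-1},s}-1\bigr)=2-2|S|
\]
to $C(y,yb)$ and to $C(yb,y)$. This proves (2).

For (3), note that $\sum_{q'}\sg(q')\xi_{x,s,q'}=(2\alpha-2\alpha',0,0)$. By (\ref{balance}), the terms with $q=e$ and $q=s$ add up to
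\[
2\sum_{s\in S}\Bigl(\alpha_{y,s}^2+\alpha'^{\,2}_{ys^{-1},s}-\frac2\kappa\Bigr)=-\frac\eta2 .
\]
The terms with $q=b$ and $q=sb$ give the same sum, with $yb^{-1}$ in place of $y$.
\end{proof}

For $x\in G$ and $t=hh_\nu q\in Y$, with $\nu=(m,s)$, put
\[
\omega_{x,t}=\omega(\xi_{xhh_\nu,s,q})\in\Gamma_{-1}(H).
\]
This is a self-adjoint unitary. For $x=a^j\in B$, write $z^j=e^{i\vartheta_x}$ with $0\leq\vartheta_x<2\pi$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$.

For each $g\in G$ we define a function $D_g$ from $G$ to the unitary group of $\Gamma_{-1}(H)$. It equals $1$ at all points not listed below. The definition is consistent by Lemma \ref{lem config}(3).

\smallskip
\emph{Case I.} For $x\in B$, $\rho\in\mathcal P$, $t\in Y$ and $|k|\leq\Lambda$, put
\begin{align*}
D_g(gx)&=e^{i\vartheta_x},\\
D_g(gx\rho a^k)&=\exp\bigl(i\vartheta_x\chi(k/\Lambda)\bigr),\\
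D_g(gxta^k)&=\exp\bigl(i\vartheta_x\chi(k/\Lambda)+i\chi(k/\ell)\,\omega_{gx,t}\bigr).
\end{align*}

\emph{Case II.} For $x\in\Omega$, $\rho\in\mathcal P$, $t\in Y$ and $k\in\Z$, put
\[
D_g(ga^k)=z^k,\qquad D_g(gta^k)=1+(z^k-1)\frac{1+\omega_{g,t}}2,\qquad D_g(gx\rho a^k)=D_g(gx).
\]
In both cases,
\begin{equation}\label{pads}
D_g(gx\rho)=D_g(gx),\qquad x\in\Omega,\ \rho\in\mathcal P .
\end{equation}

\begin{lemma}\label{lem Psi}
There is a function $\Psi$ on $G$, with $\|\Psi\|_\infty=O(\ell^{26})$, such that
\[
\Psi(y^{-1}y')=\frac1L\sum_{g\in G}\Bigl(\tau\bigl(D_g(y)^*D_g(y')\bigr)-1\Bigr),\qquad y,y'\in G.
\]
For every $\varepsilon>0$, the function $u_\varepsilon=\exp(\varepsilon\Psi)$ belongs to $P_1(G)$ and has a unitary model.
\end{lemma}

\begin{proof}
The function $y\mapsto D_g(gy)-1$ is supported in a set of size $O(L\ell^{26})$ which does not depend on $g$. So the sum is finite and satisfies the stated bound. We must show that it is left invariant. We can write
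\[
D_g(gy)=D^0(y)+\sum_{x\in B}\sum_{t\in Y}e^{i\vartheta_x}\,\Phi\bigl((xt)^{-1}y\bigr)\,\omega_{gx,t},
\]
where the scalar functions $D^0$ and $\Phi$ do not depend on $g$. In Case I, $\Phi(a^k)=i\sin\chi(k/\ell)$. In Case II, $\Phi(a^k)=\Phi(a^k\rho a^j)=(z^k-1)/2$. In both cases $\Phi$ vanishes elsewhere. The elements $xhh_\nu$ are distinct, so Lemma \ref{lem vectors}(1) shows that the sum equals
\[
\frac1L\sum_{g}\Bigl(\overline{D^0(g^{-1}y)}D^0(g^{-1}y')-1\Bigr)
+\ell^5\sum_{y_1,y_2}\overline{\Phi(y_1^{-1}y)}\,\Phi(y_2^{-1}y')\,C(y_1,y_2).
\]
This is left invariant by Lemma \ref{lem vectors}(2).

If $k$ is a unitary kernel and $t>0$, then $e^{t(k-1)}=e^{-t}\sum_m t^mk^m/m!$ is a unitary kernel by Lemma \ref{lem kernels}. The kernel $u_\varepsilon(y^{-1}y')$ is a pointwise limit of finite products of such kernels. So it is a unitary kernel.
\end{proof}

\subsection{Covariance estimates}

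Let $0<\varepsilon\leq2^{-\ell}$ and let $d$ be a unitary model of $u_\varepsilon$ in $(N,\tau_N)$. On $N$ we use the \emph{rescaled} inner product and norm
\[
(x|y)=\varepsilon^{-1}\tau_N(x^*y),\qquad \|x\|_2=(x|x)^{1/2}.
\]
A quantity is \emph{negligible} if it is $O(\ell^{-m})$ for every $m$, and \emph{moderate} if it is $O(\ell^m)$ for some $m$. All implied constants depend only on $m$ and on $a,\Sigma,\kappa,\chi,f_0$. In particular they do not depend on $\varepsilon$, on $d$, on the generic elements, or on the points of $G$ involved. We write $\approx$ for equality up to a negligible error, measured by $\|\cdot\|_2$ for elements of $N$. Square roots of negligible quantities are negligible, and so are their products with moderate ones.

For $\gamma\in\ell^1_G$, put $d[\gamma]=\sum_y\gamma_yd(y)$, and define $D_g[\gamma]$ in the same way. We have $|u_\varepsilon-1-\varepsilon\Psi|\leq\varepsilon^2\|\Psi\|_\infty^2$. Hence, if $\sum_y\gamma_y=0$ and $\|\gamma\|_1,\|\gamma'\|_1=O(1)$, then
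\begin{equation}\label{cov}
\bigl(d[\gamma]\,\big|\,d[\gamma']\bigr)\approx\frac1L\sum_{g\in G}\tau\bigl(D_g[\gamma]^*D_g[\gamma']\bigr).
\end{equation}
Moreover $\|d(y)-d(y')\|_2$ is moderate for all $y,y'$. Define
\[
v(y)=\sum_k\widehat{f_1}(k)\,d(ya^k),\qquad v_2(y)=\sum_k\widehat{f_2}(k)\,d(ya^k),\qquad
R(y)=\begin{cases}d(ya)-d(y)&\text{in Case I,}\\ v(y)&\text{in Case II.}\end{cases}
\]
In each of these expressions the coefficients sum to zero, and the operator norms are $O(1)$. Let $v^g,v_2^g,R^g$ be the same expressions with $D_g$ in place of $d$.

Let $V_g$ be the function supported in $g\Omega$ given by $V_g(ga^j)=z^j$ for $a^j\in\Omega$ and, in Case II, by $V_g(gta^k)=z^k(1+\omega_{g,t})/2$ for $t\in Y$.

\begin{lemma}\label{lem filter}
For every $y\in G$, the quantity $\frac1L\sum_g\bigl(\|v^g(y)-V_g(y)\|_\infty+\|v_2^g(y)\|_\infty\bigr)$ is negligible.
\end{lemma}

\begin{proof}
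In Case II, $D_g$ has the form $c_0+c_1z^k$ along each left coset of $A$. So $v^g=V_g$ and $v_2^g=0$.

In Case I, $D_g-1$ is the sum of $V_g-1_{gB}$ and of $O(L\ell^{13})$ further terms, each carried by one coset of $A$. Up to a unitary factor, and after translation by $g^{-1}$, these terms do not depend on $g$. They are given by the scalar sequences
\[
e^{i\vartheta\chi(k/\Lambda)}-1,\qquad \cos\chi(k/\ell)-1,\qquad \sin\chi(k/\ell).
\]
It therefore suffices to estimate $\ell^1$-norms after applying $f_1\star$ and $f_2\star$.

The $m$-th differences of these three sequences have $\ell^1$-norm $O(\ell^{1-m})$. As $f_1$ and $f_2$ vanish near $1$, they are divisible by $(\zeta-1)^m$ in $C^\infty(\T)$ for all $m$. So the filtered sequences have negligible $\ell^1$-norm.

Next, $f_1$ and $f_2$ are divisible by $\zeta-1$, while $f_1-1$ and $f_2$ are divisible by $\zeta-z$. The operator $(\zeta-1)\star$ applied to $1_{gB}$, and the operator $(\zeta-z)\star$ applied to $V_g$, both give sequences of $\ell^1$-norm $2$. So the term $V_g-1_{gB}$ contributes $O(1/L)$, which is negligible.
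\end{proof}

For $a^k\in K$, define
\[
\mu_k=\cos\chi\bigl(\tfrac{k+1}\ell\bigr)-\cos\chi\bigl(\tfrac k\ell\bigr),\qquad
\phi_k=i\sin\chi\bigl(\tfrac{k+1}\ell\bigr)-i\sin\chi\bigl(\tfrac k\ell\bigr)
\]
in Case I, and $\mu_k=\phi_k=z^k/2$ in Case II. Put
\[
\Theta=|Y|\sum_{a^k\in K}\bigl(|\mu_k|^2+|\phi_k|^2\bigr)=O(\ell^5).
\]
In both cases $\sum_k|\phi_k|^2\geq(\sin1)^2/\ell$; in Case I this follows from the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem cov}
Let $y\in G$.
\begin{enumerate}
\item[(1)] $v_2(y)\approx0$.
\item[(2)] $\bigl(v(y)\,|\,d(y\rho)-d(y)\bigr)\approx0$ for $\rho\in\mathcal P$, and $\bigl(v(y)\,|\,v(yw)\bigr)\approx0$ for $w\in E$.
\item[(3)] In Case I, $\|v(y)\|_2^2\approx1$, and $\bigl(v(e)\,|\,d(ta^k)-d(e)\bigr)\approx\cos\chi(k/\ell)-1$ for $t\in Y$ and $|k|\leq\ell$.

In Case II, $\|v(y)\|_2^2\approx n+|Z|/2$, and $\bigl|\bigl(v(t^{-1})\,|\,v(e)\bigr)\bigr|\approx1/2$ for $t\in Z$.
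\item[(4)] $\|R(y)\|_2^2=\Theta+O(1)$.
\item[(5)] $\displaystyle\sum_{o\in O}\varphi(o)\bigl(R(e)\,|\,R(o)\bigr)\leq-\eta(\sin1)^2\ell^4+O(\ell^{7/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use (\ref{cov}). By Lemma \ref{lem filter}, we may replace $v^g$ by $V_g$ and $v_2^g$ by $0$. This gives (1). Part (2) follows from (\ref{pads}) and Lemma \ref{lem config}(2). Part (3) follows from the definitions and $\tau(\omega_{x,t})=0$. For its last assertion, Lemma \ref{lem config}(4) shows that only $g=t^{-1}$ contributes.

Split $R^g=R^g_1+R^g_2$, where $R_1^g$ is the restriction of $R^g$ to $gBZ$. Then
\[
R_1^g(gxta^k)=e^{i\vartheta_x}(\mu_k+\phi_k\,\omega_{gx,t}),\qquad x\in B,\ t\in Y,\ a^k\in K,
\]
so $\frac1L\sum_g\tau(|R_1^g(y)|^2)=\Theta$. The function $y\mapsto R_2^g(gy)$ is scalar and does not depend on $g$. Its squared $\ell^2$-norm is $O(L)$. Indeed, in Case II it equals $n$. In Case I, the powers of $a$ contribute $O(L)$, and each of the $O(L\ell^{13})$ sets of Lemma \ref{lem config}(3) contributes $O(1/\Lambda)$. This proves (4).

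By the Cauchy--Schwarz inequality, replacing $R^g$ by $R_1^g$ changes the sum in (5) by $O(|O|\ell^{5/2})=O(\ell^{7/2})$. Consider a non-zero term of
\[
\frac1L\sum_g\sum_o\varphi(o)\,\tau\bigl(R_1^g(e)^*R_1^g(o)\bigr).
\]
By Lemma \ref{lem config}(1), it has $g^{-1}=xhh_\nu qa^k$ and $g^{-1}o=xhh_\nu q'a^k$ with the same $x,\nu,k$. In particular $gxhh_\nu=a^{-k}q^{-1}$. So this sum equals
\[
\ell^5\sum_{a^k\in K}\ \sum_{s\in S}\ \sum_{q,q'\in Q_s}\sg(q)\sg(q')\Bigl(|\mu_k|^2+|\phi_k|^2\langle\xi_{a^{-k}q^{-1},s,q},\xi_{a^{-k}q^{-1},s,q'}\rangle\Bigr).
\]
The terms in $\mu_k$ cancel. By Lemma \ref{lem vectors}(3), what remains is $-\eta\ell^5\sum_k|\phi_k|^2$. This proves (5).
\end{proof}

\subsection{Proof of Theorem (\textbf{C})}

We keep the notation above and suppose that the model $d$ is stationary. We derive a contradiction for large $\ell$. Define projections
\[
p(y)=1_{[1/2,\infty)}\bigl(v(y)v(y)^*\bigr),\qquad p'(y)=d(y)^*p(y)d(y).
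\]
Stationarity gives $p(gy)=U_gp(y)U_g^*$ and $R(gy)=U_gR(y)U'_g$. Hence
\begin{equation}\label{transport}
\bigl(p(gx)R(gy)\,\big|\,p(gx)R(gy')\bigr)=\bigl(p(x)R(y)\,\big|\,p(x)R(y')\bigr),\qquad g,x,y,y'\in G.
\end{equation}
Lemma \ref{lem two}, applied with the trace $\varepsilon^{-1}\tau_N$, and Lemma \ref{lem cov}(1) give
\begin{equation}\label{v=pd}
v(y)\approx p(y)d(y)=d(y)p'(y).
\end{equation}
In particular $\|p(y)\|_2=\|p'(y)\|_2\approx\|v(y)\|_2$ is moderate.

\begin{lemma}\label{lem orth}
For $y\in G$ and $w\in E$, we have $p(y)p(yw)\approx0$ and $p'(y)p'(yw)\approx0$.
\end{lemma}

\begin{proof}
Let $\rho\in\mathcal P$. Since $d(y)$ and $d(y\rho)$ are unitaries, (\ref{v=pd}) and Lemma \ref{lem cov}(2) give
\[
\|p(y)(d(y\rho)-d(y))\|_2^2=-2\re\bigl(p(y)d(y)\,|\,d(y\rho)-d(y)\bigr)\approx0 .
\]
Apply this to the pairs $(y,r_w)$ and $(yw,w^{-1}r_w)$, which lead to the same point $y'=yr_w$. We get $v(y)\approx p(y)d(y')$ and $v(yw)\approx p(yw)d(y')$. Therefore
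\[
\|p(y)p(yw)\|_2^2=\bigl(p(y)d(y')\,|\,p(yw)d(y')\bigr)\approx\bigl(v(y)\,|\,v(yw)\bigr)\approx0 .
\]
Moreover $p'(y)p'(yw)=d(y)^*\,[p(y)d(y)]\,[p(yw)d(yw)]^*\,d(yw)\approx d(y)^*p(y)p(yw)d(yw)\approx0$.
\end{proof}

Put $P(y)=\sum_{t\in Z}p(yt^{-1})$. If $t\neq t'$ in $Z$, then $tt'^{-1}\in E$, so Lemma \ref{lem orth} applies to any two terms of this sum. Expanding the square, we obtain
\begin{equation}\label{bessel}
\|x-P(y)x\|_2^2\approx\|x\|_2^2-\sum_{t\in Z}\|p(yt^{-1})x\|_2^2
\end{equation}
whenever $\|x\|_\infty$ and $\|x\|_2$ are moderate. The same formula holds with $p'$ in place of $p$.

\begin{lemma}\label{lem local}
For every $y\in G$, $\|R(y)-P(y)R(y)\|_2=O(1)$.
\end{lemma}

\begin{proof}
By (\ref{bessel}), (\ref{transport}) and Lemma \ref{lem cov}(4), it suffices to prove that
\begin{equation}\label{lower}
\sum_{t\in Z}\|p(t^{-1})R(e)\|_2^2=\sum_{t\in Z}\|p(e)R(t)\|_2^2\geq\Theta-O(1).
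\end{equation}

\emph{Case I.} Fix $t\in Y$. Put $\zeta=p(e)d(e)$ and $\zeta_k=p(e)d(ta^k)$ for $|k|\leq\ell$. By (\ref{v=pd}) and Lemma \ref{lem cov}(3),
\[
\|\zeta_k\|_2=\|\zeta\|_2\approx1,\qquad
(\zeta|\zeta_k)=\|\zeta\|_2^2+\bigl(\zeta\,|\,d(ta^k)-d(e)\bigr)\approx\cos\chi(k/\ell).
\]
So the component of $\zeta_k$ orthogonal to $\zeta$ has norm $\approx\sin\chi(k/\ell)$. Apply the triangle inequality to these components. Up to a negligible error, we get
\[
\|p(e)R(ta^k)\|_2^2=\|\zeta_{k+1}-\zeta_k\|_2^2\geq|\mu_k|^2+|\phi_k|^2,\qquad -\ell\leq k<\ell .
\]
Summing over $t$ and $k$ gives (\ref{lower}).

\emph{Case II.} Here $R=v$ and $\Theta=|Z|/2$. Let $t\in Z$. By (\ref{v=pd}) and the trace property,
\[
\bigl(v(t^{-1})\,|\,v(e)\bigr)\approx\bigl(d(t^{-1})p'(t^{-1})p'(e)\,\big|\,p(t^{-1})v(e)\bigr).
\]
By Lemma \ref{lem cov}(3), it follows that up to a negligible error
\[
1\leq\|p'(t^{-1})p'(e)\|_2^2+\|p(t^{-1})v(e)\|_2^2 .
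\]
We sum over $t\in Z$. By (\ref{bessel}) for $p'$, the first terms add up to at most $\|p'(e)\|_2^2\approx n+|Z|/2$, up to a negligible error. So the second terms add up to at least $|Z|/2-n-o(1)$. This is (\ref{lower}).
\end{proof}

We can now conclude. Since $\|R(y)\|_2=O(\ell^{5/2})$ and $|O|=O(\ell)$, Lemma \ref{lem local} gives
\[
\sum_{o\in O}\varphi(o)\bigl(R(e)|R(o)\bigr)
=\sum_{o\in O}\ \sum_{t,t'\in Z}\varphi(o)\bigl(p(t^{-1})R(e)\,\big|\,p(ot'^{-1})R(o)\bigr)+O(\ell^{7/2}).
\]
If $o\neq t^{-1}t'$, then $tot'^{-1}\in E$, and the corresponding term is negligible by Lemma \ref{lem orth}. In each remaining term we translate by $t$, using (\ref{transport}). By Lemma \ref{lem config}(1), these terms add up to
\[
\sum_{t,t'\in Z}\varphi(t^{-1}t')\bigl(p(e)R(t)\,\big|\,p(e)R(t')\bigr)
=\sum_{\nu=(m,s)}\ \sum_{y\in K}\Bigl\|\sum_{q\in Q_s}\sg(q)\,p(e)R(hh_\nu qy)\Bigr\|_2^2\ \geq\ 0 .
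\]
Comparing with Lemma \ref{lem cov}(5), we obtain
\[
\eta(\sin1)^2\,\ell^4\leq O(\ell^{7/2}).
\]
This is false for large $\ell$. For such an $\ell$, no $u_\varepsilon$ with $0<\varepsilon\leq2^{-\ell}$ has a stationary model. Together with Lemma \ref{lem Psi}, this proves Proposition \ref{prop main}, and hence Theorem (\textbf{C}).

\begin{remark}\normalfont
The implication (ii)$\Rightarrow$(i) of Theorem (\textbf{A}) fails for some unimodular groups. Let $\Gamma=SL_2(\Z)$ act on $M_2(\R)$ by left multiplication, and let $G=M_2(\R)\rtimes\Gamma$. Take $u\in P_1(\Gamma)$ as in Theorem (\textbf{C}) and lift it to $\tilde u\in P_1(G)$. The dual action of $\Gamma$ has a fundamental domain $\mathcal D$ in the conull set $GL_2(\R)$. Hence $VN(G)\simeq L^\infty(\mathcal D)\overline\otimes B(\ell^2_\Gamma)$, with the tensor product trace, and $T_{\tilde u}$ becomes $Id\otimes M_u$. So $T_{\tilde u}$ is absolutely dilatable. But a cocycle model of $\tilde u$ would restrict to one of $u$, and $u$ has none. This example also shows that absolute dilatability of a Fourier multiplier is not preserved by restricting the symbol to a closed subgroup.
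\end{remark}

We leave two questions open. We do not know whether (iii)$\Rightarrow$(ii) fails on every non-discrete non-amenable unimodular group. Nor do we know whether the multipliers of Theorems (\textbf{B}) and (\textbf{C}) can have an isometric dilation on a single space $L^p(VN(G))$ with $1<p\neq2<\infty$.

\begin{thebibliography}{99}

\bibitem{AS} M. Akcoglu and L. Sucheston. Dilations of positive contractions on $L_p$ spaces. \emph{Canad. Math. Bull.} 20, 1977.

\bibitem{A1} C. Arhancet. On Matsaev's conjecture for contractions on noncommutative $L^p$-spaces. \emph{J. Operator Theory} 69, 2013.

\bibitem{A2} C. Arhancet. Radial Schur multipliers on trees and quantitative Fourier--Schur separation. arXiv:2610.30832.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} 9, 1999.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher. $q$-Gaussian processes: non-commutative and classical aspects. \emph{Comm. Math. Phys.} 185, 1997.

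\bibitem{DCH} J. De Canni\`ere and U. Haagerup. Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups. \emph{Amer. J. Math.} 107, 1985.

\bibitem{D} C. Duquet. Dilation properties of measurable Schur multipliers and Fourier multipliers. arXiv:2202.06575.

\bibitem{DL1} C. Duquet and C. Le Merdy. A characterization of absolutely dilatable Schur multipliers. arXiv:2303.08436.

\bibitem{DL2} C. Duquet and C. Le Merdy. Absolute dilations of ucp self-adjoint Fourier multipliers: the non unimodular case. arXiv:2406.06074.

\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi. Choquet--Deny groups and the infinite conjugacy class property. \emph{Ann. of Math.} 190, 2019.

\bibitem{GPPW} A. Gonz\'alez-P\'erez, J. Parcet, J. P\'erez Garc\'ia and S. Wang. Radial Schur multipliers on trees and the failure of Fourier-Schur transference. arXiv:2610.15881.

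\bibitem{HM} U. Haagerup and M. Musat. Factorization and dilation problems for completely positive maps on von Neumann algebras. \emph{Comm. Math. Phys.} 303, 2011.

\bibitem{JLM} M. Junge and C. Le Merdy. Dilations and rigid factorisations on noncommutative $L^p$-spaces. \emph{J. Funct. Anal.} 249, 2007.

\bibitem{Ke} H. Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7, 1959.

\bibitem{Ku} B. K\"ummerer. Markov dilations on $W^*$-algebras. \emph{J. Funct. Anal.} 63, 1985.

\bibitem{LMZ} C. Le Merdy and S. Zadeh. Absolute dilation of Fourier multipliers. arXiv:2502.18011.

\bibitem{Ne} B. H. Neumann. Groups covered by permutable subsets. \emph{J. London Math. Soc.} 29, 1954.

\bibitem{NR} S. Neuwirth and \'E. Ricard. Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group. \emph{Canad. J. Math.} 63, 2011.

\bibitem{R} \'E. Ricard. A Markov dilation for self-adjoint Schur multipliers. \emph{Proc. Amer. Math. Soc.} 136, 2008.

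\bibitem{St} \c S. Str\u atil\u a. \emph{Modular Theory in Operator Algebras}. Abacus Press, 1981.

\bibitem{T} M. Takesaki. \emph{Theory of Operator Algebras II}. Springer, 2003.

\end{thebibliography}

\end{document}
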